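\documentclass[reqno,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\EE}{\mathbf E}
\newcommand{\GG}{\mathbf G}
\newcommand{\bS}{\mathbf S}
\newcommand{\TT}{\mathbf T}
\newcommand{\LL}{\mathbf L}
\newcommand{\VV}{\mathbf V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Frac}{\operatorname{Frac}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

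\title{Asymptotic expansions of $E$-functions and $E$-approximations: exact descriptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In [{\em Arithmetic theory of $E$-operators}, J. \'Ec. polytech. Math. {\bf 3} (2016), 31--65], Fischler and Rivoal proved that the Stokes constants of $E$-functions lie in a ring $\bS$ built from values of $G$-functions and of derivatives of the Gamma function. They also gave a lower and an upper bound for the set of numbers with $E$-approximations. We replace these inclusions with equalities. First we characterize the formal series that occur in asymptotic expansions of $E$-functions, and show that finitely many of them can be prescribed at will. Then we determine the numbers with $E$-approximations. The answer involves sums of up to three Gamma values, which the earlier upper bound misses. We also treat two wider classes of approximations; the widest one yields a field, which is conjecturally the field generated by exponential periods.
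\end{abstract}

\section{Introduction}

The $E$-operators of Andr\'e \cite{An} have in general an irregular singularity at infinity, where the behaviour of an $E$-function is governed by its Stokes constants. Fischler and Rivoal \cite{FR2} located these constants in an explicit ring, and used this to study the numbers that can be approximated by means of $E$-functions. Our aim is to find exactly which expansions and which numbers occur. References to statements of \cite{FR2} are to the arXiv version of June 2014.

We view $\Qb$ as a subfield of $\C$, and let $\N=\{0,1,2,\ldots\}$.

\begin{defi}
A $G$-function is a series $\sum a_nz^n\in\Qb[[z]]$, annihilated by a non-zero differential operator over $\Qb(z)$, such that the conjugates of $a_n$ and the common denominator of $a_0,\ldots,a_n$ grow at most exponentially. In this case $\sum a_nz^n/n!$ is called an $E$-function, and $\sum n!\,a_nz^n$ an anti-$E$-function.
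\end{defi}

Let $\EE$ and $\GG$ be the rings of values at algebraic points of $E$-functions and of analytic continuations of $G$-functions. For $t\in\Q$ put $\GG_t=\Gamma(t)\GG$, with $\GG_t=\GG$ if $t\in\Z$. As in \cite{FR2,FR3}, let $\bS$ be the ring generated by all the $\GG_t$ and Euler's constant $\gamma$, and $\VV$ the ring generated by $\bS$ and $\EE$.

By a {\em formal series} in $1/x$ we mean a sum $\sum_tx^{-t}R_t(\log x)$, where $t$ runs through a subset of some $\frac1d\Z$ which is bounded below, and the $R_t\in\C[X]$ have bounded degrees. Its {\em leading coefficient} is that of the first non-zero $R_t$. For $\theta\in\R$ outside a finite set modulo $2\pi$, an $E$-function has a unique expansion
\begin{equation}\label{eq:exp}
E(x)\approx\sum_{\alpha\in\Qb}e^{\alpha x}\,\widehat E_{\alpha,\theta}(x)
\end{equation}
of which it is the $1$-sum in the direction $\theta$ (see \cite[\S4.1]{FR2}). The {\em components} $\widehat E_{\alpha,\theta}$ are formal series, and almost all are zero. For an exceptional $\theta$ we use the directions slightly greater than $\theta$, as in \cite{FR6}. The {\em Stokes constants} of $E$ are the coordinates of \eqref{eq:exp} in a basis, with algebraic coefficients, of formal solutions of an $E$-operator annihilating $E$. The main theorem of \cite{FR2} (Theorem 3 there) says that they belong to $\bS$, as do the coefficients of the components.

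\begin{defi}
We denote by $\cH$ the set of finite sums of series
$$c\,x^{-t}(\log x+\gamma)^k\,\mathfrak f(1/x),$$
where $t\in\Q$, $c\in\GG_t$, $k\in\N$, and $\mathfrak f$ is an anti-$E$-function.
\end{defi}

Our first result is an arithmetic form of the Borel--Ritt theorem.

\begin{theo}\label{th:BR}
Let $\theta\in\R$, let $\alpha_1,\ldots,\alpha_m$ be distinct algebraic numbers, and let $\hat v_1,\ldots,\hat v_m$ be formal series. There is an $E$-function $E$ with $\widehat E_{\alpha_j,\theta}=\hat v_j$ for all $j$ if, and only if, $\hat v_1,\ldots,\hat v_m\in\cH$.
\end{theo}

\begin{coro}\label{cor}
Fix $\theta$, $\alpha$, $t$ and $k$. As $E$ varies, the coefficient of $e^{\alpha x}x^{-t}(\log x)^k$ in \eqref{eq:exp} ranges exactly over $\sum_{j\ge0}\gamma^j\GG_t$. The set of Stokes constants of $E$-functions is exactly $\bS$.
\end{coro}

The ``only if'' part of Theorem \ref{th:BR} is essentially a reformulation of \cite[Theorem 6]{FR2}; the new part is the converse. In that direction it was known that every element of $\GG$ is a coefficient of some expansion \cite[Theorem 3]{FR4}, and even a limit of an $E$-function \cite[Theorem 1]{FR5}. We shall use the latter construction. It was also known that the sum of an anti-$E$-function is a combination of $E$-functions, powers and logarithms with coefficients in $\bS$ \cite[Theorem 2]{FR3}. Here we need a single $E$-function, so that transcendental coefficients are not allowed. Note that the remaining components cannot be required to vanish, since an $E$-function whose only component is $\widehat E_{0,\theta}$ is a polynomial \cite[\S2.3]{FR5}.

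\medskip

We turn to the application considered in \cite{FR2}.

\begin{defi}
A number $\xi\in\C$ has $E$-approximations if $\xi=\lim P_n/Q_n$, where each of the series $\sum P_nz^n$ and $\sum Q_nz^n$ has the form
\begin{equation}\label{eq:simple}
A(z)\,E(B(z))
\end{equation}
for some $E$-function $E$ and algebraic functions $A,B\in\Qb[[z]]$ with $B(0)=0$.
\end{defi}

For $X,Y\subset\C$, write $X\cdot Y$ and $X/Y$ for the sets of products and of quotients. Put
$$\TT_1=\bigcup_t\GG_t=\Gamma(\Q)\cdot\GG,\qquad\TT_3=\TT_1+\TT_1+\TT_1 .$$
Theorem 4 of \cite{FR2} states that the set of numbers with $E$-approximations lies between
\begin{equation}\label{eq:old}
\frac{\EE\cup\Gamma(\Q)}{\EE\cup\Gamma(\Q)}\cup\Frac\GG
\qquad\text{and}\qquad
\frac{\EE\cup\TT_1}{\EE\cup\TT_1}\cup\Big(\exp(\Qb)\cdot\frac{\TT_1}{\TT_1}\Big).
\end{equation}
We shall see that the whole of the second set is attained, and that $\TT_1$ has to be enlarged in its first term.

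\begin{defi}\label{def:T}
We denote by $\TT$ the set of all $\xi\in\C$ for which there is a relation
\begin{equation}\label{eq:T}
a(w)\,U(b(w))=h(w)+\xi w^s+o(w^s)\qquad(w\to0^+)
\end{equation}
with $h\in\C[w]$ and $s\in\Q\setminus\N$. Here $U(x)=\sum c_tx^{-t}$ is a finite sum with $c_t\in\GG_t$, and $a,b$ are finite $\Qb$-linear combinations of rational powers of $w$, with $b$ unbounded at $0$.
\end{defi}

\begin{theo}\label{th:approx}
The set of numbers with $E$-approximations is equal to
$$\frac{\EE\cup\TT}{\EE\cup\TT}\cup\Big(\exp(\Qb)\cdot\Gamma(\Q)\cdot\Frac\GG\Big).$$
\end{theo}

Although $U$ may involve any number of Gamma values, at most three independent ones survive in $\xi$.

\begin{theo}\label{th:three}
We have $\TT_3\subset\TT\subset\TT_3/\GG$, and hence $\TT/\TT=\TT_3/\TT_3$. If $\Gamma(\Q)\cap\Frac\GG\subset\GG$, then $\TT=\TT_3$.
\end{theo}

The hypothesis in the last sentence is a weak form of a conjecture made in \cite[\S1]{FR2}. Its only use is to replace $\TT$ with $\TT_3$ in the mixed quotients $\EE/\TT$ and $\TT/\EE$; Theorem \ref{th:approx} itself is unconditional.

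For instance, $1+\Gamma(1/2)+\Gamma(1/3)$ has $E$-approximations. In \S\ref{ss:ex} we give explicit ones for $1+\sqrt\pi$. They reveal a gap in the proof of the upper bound in \eqref{eq:old}, and contradict this bound if the expected independence properties hold. The conjecture of \cite{FR2} that $\gamma$ has no $E$-approximations is not proved here. By Theorem \ref{th:approx}, it holds as soon as $\gamma$ lies outside the field generated by $\EE$, $\GG$ and $\Gamma(\Q)$.

\medskip

Following \cite{FR2}, we speak of {\em extended $E$-approximations} when \eqref{eq:simple} is replaced with a finite sum
\begin{equation}\label{eq:ext}
\sum_iA_i(z)\,\big(\log(1-C_i(z))\big)^{k_i}\,E_i(B(z)),
\end{equation}
where $k_i\in\N$ and $A_i,B,C_i\in\Qb[[z]]$ are algebraic, with $B(0)=C_i(0)=0$. It is observed there that some known constructions require products of $E$-functions at different algebraic arguments. We therefore consider also the ring $\cR$ generated by all $G$-functions and all series \eqref{eq:simple}; it contains the series \eqref{eq:ext}. Let $\LL$ be the ring generated by $\EE$ and all logarithms of non-zero algebraic numbers.

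\begin{theo}\label{th:ext}
$(i)$ The set of numbers with extended $E$-approximations is equal to
$$\frac{\LL\cup\bS}{\LL\cup\bS}\cup\Big(\exp(\Qb)\cdot\Frac\bS\Big).$$
$(ii)$ The set of finite limits of sequences $P_n/Q_n$ with $\sum P_nz^n,\sum Q_nz^n\in\cR$ is the field $\Frac\VV$. The same holds for the subring generated by the series \eqref{eq:simple}.
\end{theo}

For $(i)$, only an upper bound is stated in \cite{FR2}, with $\EE\cdot\log(\Qb^*)$ in place of $\LL$. Assertion $(ii)$ is the analogue of the description of $\Frac\GG$ by quotients of coefficients of $G$-functions \cite{FR1}. Conjecturally, $\Frac\VV$ is the field generated by exponential periods \cite{FR3,FR5}.

\medskip

We prove Theorem \ref{th:three} in \S\ref{sec:T}, and Theorem \ref{th:BR} in \S\ref{sec:stokes}. In \S\ref{sec:asy}, which is the longest part, we find the dominant behaviour of the Taylor coefficients of any element of $\cR$. Theorems \ref{th:approx} and \ref{th:ext} are deduced in \S\ref{sec:app}.

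\section{Structure of $\GG_t$ and $\TT$}\label{sec:T}

We use the following results of \cite{FR1}. The ring $\GG$ contains $\Qb$ and the logarithms of non-zero algebraic numbers. Each of its elements is the value at $1$ of a $G$-function with radius of convergence greater than $2$. The values of the Beta function at positive rationals are units of $\GG$. Consequently $\GG_t$ depends only on $t$ modulo $\Z$, and $\GG_t\cdot\GG_{t'}=\GG_{t+t'}$.

If $r>0$ is rational and $\Psi=\Gamma'/\Gamma$, then $\Psi(r)+\gamma$ and all $\Psi^{(j)}(r)$, $j\ge1$, lie in $\GG$ (see \cite[\S2]{FR2}). Expanding $\log\Gamma$ at $1-t$ we deduce that
\begin{equation}\label{eq:gamma}
\frac{e^{\gamma\eta}}{\Gamma(1-t-\eta)}\in\GG_t[[\eta]]
\end{equation}
for rational $t<1$. The functional equation extends this to all $t\in\Q$.

In \eqref{eq:T} we may assume that $b(w)\sim w^{-\nu}$ with $\nu>0$, after multiplying the $c_t$ by algebraic numbers. We may also let $a$ and $b$ be Puiseux series over $\Qb$, since they can be truncated. Clearly $\TT$ and $\TT_3$ are stable under multiplication by $\GG$.

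\begin{lem}\label{lem:three}
Any $\xi\in\TT_3$ belongs to $\TT$. More precisely, for every large prime $p$ there is a relation \eqref{eq:T} with $s\in\frac1p+\N$.
\end{lem}

\begin{proof}
Write $\xi=c_1+c_2+c_3$ with $c_i\in\GG_{t_i}$ and $t_i\in\frac1d\Z$, and let $p\nmid d$. After shifting the $t_i$ by integers, the numbers $n_i=dt_i/p$ satisfy $n_1,n_2\in\N$, $s:=n_3\in\frac1p+\N$ and $n_1<n_2<s$. Define $b\sim w^{-d/p}$ and $a\sim1$ by
$$b^{\,t_1-t_2}=\frac{w^{n_2}+w^s}{w^{n_1}+w^s},\qquad a=(w^{n_1}+w^s)\,b^{\,t_1}.$$
Then $ab^{-t_i}=w^{n_i}+w^s$ for $i=1,2$, and $ab^{-t_3}\sim w^s$. Take $U=\sum c_ix^{-t_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:three}]
Consider a relation \eqref{eq:T} in which all $t$ lie in $\frac1d\Z$. Put $K=\Frac\GG$ and $\varpi=\Gamma(1/d)$, so that $\GG_{j/d}=\varpi^j\GG$. Let $e$ be the least positive integer with $\varpi^e\in K$, and $H=\frac ed\Z$. Since $K$ contains all roots of unity, $1,\varpi,\ldots,\varpi^{e-1}$ are linearly independent over $K$ by Kummer theory.

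Split $U=\sum U_j$ according to the class of $t$ modulo $H$, and let $f_j=a\,U_j(b)$. The coefficients of these Puiseux series lie in $K$-lines which are in direct sum. Therefore
$$f_j=h_j+\xi_jw^s+o(w^s),\qquad h_j\in\C[w],\qquad\xi=\sum\xi_j,$$
and $\xi_j$ lies in the sum of the $\GG_t$ over the corresponding class. This sum is contained in $\TT_1/\GG$. It is contained in $\TT_1$ if $\Gamma(\Q)\cap K\subset\GG$, because then $\GG_t\subset\GG$ for $t\in H$. So it suffices to prove that at most three $\xi_j$ are non-zero.

Suppose that $\xi_1,\ldots,\xi_4\ne0$. The valuations $n_j$ of $f_1,\ldots,f_4$ are distinct, since the classes are. Say $n_1<n_2<n_3<n_4\le s$. Then $n_1,n_2\in\N$ and $s\notin\Z$.

Put $Y=x^{-e/d}$ and $r=(n_2-n_1)/\nu$. We can write $U_2/U_1=cX^{-r}$ with $c\neq0$ and $X\in x(1+Y\C[[Y]])$. As $X^{-e/d}$ is a uniformizer of $\C[[Y]]$, we have
$$U_j/U_1=\sum_{t\in\Omega_j}\lambda_{j,t}X^{-t}\qquad(j=3,4),$$
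where $\Omega_3$ and $\Omega_4$ are distinct classes modulo $H$. Now $f_2/f_1=(h_2/h_1)(1+O(w^{s-n_2}))$, and $h_2/h_1=cW^{n_2-n_1}$ for some $W\in w+w^2\C[[w]]$. Hence $X(b(w))=W^{-\nu}(1+O(w^{s-n_2}))$. For $j=3,4$ we have $n_j>n_2$, so that
$$\frac{f_j}{f_1}=\sum_{t\in\Omega_j}\lambda_{j,t}W^{\nu t}+o(W^{s-n_1}).$$
On the other hand, since $f_1=h_1(1+O(w^{s-n_1}))$ and $n_j>n_1$,
$$\frac{f_j}{f_1}=\frac{h_j}{h_1}+\xi'_jW^{s-n_1}+o(W^{s-n_1})\quad\text{with }\xi'_j\ne0 .$$
Here $h_j/h_1\in\C((W))$ and $s-n_1\notin\Z$. It follows that $(s-n_1)/\nu$ belongs to both $\Omega_3$ and $\Omega_4$, a contradiction.
\end{proof}

\section{Stokes constants of $E$-functions}\label{sec:stokes}

We need some facts on $G$-operators, for which we refer to \cite[\S3]{An}. The minimal operator of a $G$-function is a $G$-operator, and so is a product of $G$-operators. Near $\alpha\in\Qb$, the solutions of a $G$-operator are $\C$-linear combinations of functions
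\begin{equation}\label{eq:ACK}
(\zeta-\alpha)^{t-1}\big(\log(\zeta-\alpha)\big)^kh(\zeta-\alpha)
\end{equation}
with $t\in\Q$, $k\in\N$ and $h$ a $G$-function; the same holds at infinity in the variable $1/\zeta$ (Andr\'e--Chudnovsky--Katz). For any branch of a $G$-function, the coefficients of this combination can be taken in $\GG$ \cite[Theorem 2]{FR1}.

\subsection{Asymptotic expansions and the Stokes phenomenon}

Let $E(x)=\sum a_nx^n/n!$ be an $E$-function and $g(\zeta)=\sum a_n\zeta^{-n-1}$. Let $\Sigma\subset\Qb$ consist of $0$ and the finite singularities of the minimal operator of $g$. Call $\theta$ {\em singular} if $(\alpha-\beta)e^{i\theta}$ is real for some $\alpha\ne\beta$ in $\Sigma$. For non-singular $\theta$, let $S_\theta$ denote $1$-summation, and let $\Gamma_{\alpha,\theta}$ be a Hankel contour around the half-line $\alpha-e^{-i\theta}\R_+$.

By the computation in \cite[\S4.3]{FR2}, for any branch $\tilde g$ of $g$ near $\alpha$ we have
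\begin{equation}\label{eq:hankel}
\frac1{2i\pi}\int_{\Gamma_{\alpha,\theta}}\tilde g(\zeta)e^{\zeta x}\dd\zeta=e^{\alpha x}S_\theta\hat v(x),
\end{equation}
where $\hat v$ is obtained by integrating the local expansion of $\tilde g$ term by term. Moreover $E$ is a sum of such integrals, one for each $\alpha\in\Sigma$. Let $\cM_\alpha(E)$ be the additive group generated by the series $\hat v$ attached to {\em all} branches of $g$. It contains $\widehat E_{\alpha,\theta}$ for every $\theta$.

\begin{lem}\label{lem:stokes}
We have $\cM_\alpha(E)\subset\cH$. If $\hat v\in\cM_\alpha(E)$ and $\theta\in\R$, then for either choice of sign
$$e^{\alpha x}S_{\theta\pm0}\hat v=e^{\alpha x}S_{\theta\mp0}\hat v+\sum_\beta e^{\beta x}S_{\theta\mp0}\hat v_\beta$$
with $\hat v_\beta\in\cM_\beta(E)$, the sum being over the $\beta\in\Sigma$ such that $(\alpha-\beta)e^{i\theta}>0$.
\end{lem}

\begin{proof}
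Let $h(z)=\sum h_nz^n$. By Hankel's formula, termwise integration of \eqref{eq:ACK} gives the $k$-th derivative at $\eta=0$ of
$$\sum_n\frac{h_nx^{-t-n-\eta}}{\Gamma(1-t-n-\eta)}
=x^{-t}e^{-\eta(\log x+\gamma)}\cdot\frac{e^{\gamma\eta}}{\Gamma(1-t-\eta)}\cdot\sum_n(t+\eta)_n\,h_n(-x)^{-n}.$$
The Taylor coefficients in $\eta$ of the last sum are anti-$E$-functions of $1/x$. Indeed those of $(1-z)^{-t-\eta}$ are $G$-functions, and $G$-functions are stable under Hadamard product. With \eqref{eq:gamma} this proves the first assertion.

For the second, turn the contour in \eqref{eq:hankel} from one side of $\theta$ to the other. Each of its two banks is caught by the points $\beta\in\Sigma$ on the open half-line. By Cauchy's theorem, it leaves behind Hankel integrals of branches of $g$ around these points, up to sign.
\end{proof}

\subsection{$E$-functions with a prescribed expansion}

\begin{prop}\label{prop:BR}
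Every $\hat v\in\cH$ is the asymptotic expansion, in Poincar\'e's sense, of some $E$-function in the sector $|\arg x|\le\pi/4$.
\end{prop}

\begin{proof}
The series with this property form a ring which contains $x$. It contains $\Gamma(t)x^{-t}$ for rational $t>0$, and $\log x+\gamma$, as shown by the $E$-functions
$$\int_0^1u^{t-1}e^{-ux}\dd u=\sum_{n\ge0}\frac{(-x)^n}{n!\,(n+t)}\qquad\text{and}\qquad\int_0^x\frac{1-e^{-u}}u\dd u .$$
Next let $c\in\GG$. Write $c=\sum c_n$, where $\sum c_nz^n$ is a $G$-function of radius greater than $2$. As in \cite[\S3]{FR5} we obtain an $E$-function
\begin{equation}\label{eq:Fc}
F_c(x)=\int_0^xe^{-u}\sum_n\frac{c_nu^n}{n!}\dd u=c+O(e^{-|x|/5})\qquad(|\arg x|\le\pi/4).
\end{equation}

It remains to treat $\sum n!\,h_nx^{-n-1}$, where $h=\sum h_nz^n$ is a $G$-function. Choose a rational $r>0$ smaller than the radius of $h$. By Watson's lemma, our series is the expansion of
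$$J(x)=\int_0^rh(u)e^{-ux}\dd u=\sum_n\mu_n\frac{(-x)^n}{n!},\qquad\mu_n=\int_0^rh(u)u^n\dd u\in\GG .$$
We claim that $J$ is a $\GG$-linear combination of $E$-functions. The function
$$\phi(\zeta)=\int_0^r\frac{h(u)}{\zeta-u}\dd u=\sum_n\mu_n\zeta^{-n-1}$$
is holomorphic outside $[0,r]$. Near this segment it differs from $h(\zeta)\log\frac\zeta{\zeta-r}$ by a holomorphic function. Let $L$ be the minimal operator of $h$, with polynomial coefficients. Then $L\phi$ is single-valued and has at most poles at $0,r,\infty$, so it is rational. Thus $ML\phi=0$ for some $M=(\mathrm d/\mathrm d\zeta)^N\circ\zeta^k(\zeta-r)^k$. The operator $M$ has a basis of rational solutions, so $M$ and $ML$ are $G$-operators.

From the form of the solutions at infinity, $\sum\mu_nz^n$ is a $\C$-linear combination of $G$-functions, which we may take linearly independent. By Cramer's rule the coefficients are $\Qb$-linear combinations of finitely many $\mu_n$. Hence $J=\sum c_iE_i$ with $c_i\in\GG$ and $E$-functions $E_i$, as claimed.

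The $E_i$ have exponential type. By \eqref{eq:Fc}, if the integer $N'$ is large enough then the $E$-function $\sum F_{c_i}(N'x)E_i(x)$ differs from $J(x)$ by $O(e^{-|x|})$ in the sector.
\end{proof}

\subsection{Proof of Theorem \ref{th:BR} and Corollary \ref{cor}}

The condition is necessary by Lemma \ref{lem:stokes}. For the converse, note that $\cH$ is stable under $x\mapsto\lambda x$ for $\lambda\in\Qb^*$. So Proposition \ref{prop:BR} provides, for any $\hat v\in\cH$, an $E$-function $E$ with Poincar\'e expansion $\hat v$ in a sector around $\theta$. Compare this with \eqref{eq:exp} on a ray of argument $\theta'$ slightly greater than $\theta$. We find that $\widehat E_{0,\theta}=\hat v$, and that $\Re(\beta e^{i\theta'})<0$ whenever $\beta\ne0$ and $\widehat E_{\beta,\theta}\neq0$.

Order the $\alpha_j$ so that $\Re(\alpha_je^{i\theta'})$ decreases strictly with $j$ for all such $\theta'$. Choose $E_1,\ldots,E_m$ successively as above, $E_j$ having for expansion $\hat v_j$ minus the component at $\alpha_j$ of $\sum_{i<j}e^{\alpha_ix}E_i(x)$. This difference lies in $\cH$ by the necessity part. The term $e^{\alpha_jx}E_j(x)$ does not affect the components at $\alpha_1,\ldots,\alpha_{j-1}$. Hence $\sum_je^{\alpha_jx}E_j(x)$ has the required components.

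The first assertion of Corollary \ref{cor} follows at once. Stokes constants lie in $\bS$ by \cite[Theorem 3]{FR2}. Conversely, any non-zero $\xi\in\bS$ is the sum of the coefficients of finitely many powers $x^{-t}$ in a suitable $\widehat E_{0,\theta}$. This sum of coefficients defines a non-zero linear form on the formal solutions of an $E$-operator annihilating $E$. The form takes algebraic values on a basis with algebraic coefficients, so it is a coordinate in another such basis. \qed

\section{Asymptotics of the coefficients of elements of $\cR$}\label{sec:asy}

\subsection{Notation and statement of Theorem \ref{th:asy}}

A {\em monomial} is a sequence
$$m(n)=n^{-\lambda n}\mu^ne^{p(n)}n^{-s-1}(\log n)^k,$$
where $\lambda,s\in\Q$, $\mu\in\C^*$, $k\in\N$, and $p(n)$ is a finite linear combination of powers $n^\kappa$ with $0<\kappa<1$. It is {\em tame} if $\lambda=0$ and $p=0$. By convention, a tame monomial with $s\notin\N$ carries the additional factor $1/\Gamma(-s)$.

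Two monomials either have the same order of magnitude, or one is negligible compared with the other. We say that $\sum_{j=1}^rc_jm_j$ is a {\em principal part} of $(P_n)$ if $r\ge1$, the $c_j$ are non-zero, the $m_j$ are distinct monomials of the same order, and
$$P_n=\sum_jc_jm_j(n)+o(|m_1(n)|).$$
A principal part is unique. Indeed for $j\ne l$, the quotient $m_j/m_l$ is a constant multiple of $u_n=e^{i(\vartheta n+p(n))}$ with $\vartheta$ and $p$ real, and its Ces\`aro means tend to $0$. If $\vartheta\notin2\pi\Z$ this follows from $u_{n+1}-e^{i\vartheta}u_n\to0$; otherwise it follows from Fej\'er's equidistribution theorem. So $c_l$ is the Ces\`aro limit of the bounded sequence $P_n/m_l(n)$. This determines the order of magnitude, and then the terms.

\begin{theo}\label{th:asy}
If $P(z)=\sum P_nz^n\in\cR$ is not a polynomial, then $(P_n)$ has a principal part $\sum c_jm_j$, and $c_j\in\VV$. Moreover:
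\begin{enumerate}
\item[$(i)$] If $P$ has the form \eqref{eq:simple}, then $c_j\in\EE\cup\TT$ when $m_j$ is tame, and $c_j\in\exp(\Qb)\cdot\TT_1$ otherwise.
\item[$(ii)$] If $P$ has the form \eqref{eq:ext}, then $c_j\in\LL\cup\bS$ when $m_j$ is tame, and $c_j\in\exp(\Qb)\cdot\bS$ otherwise.
\end{enumerate}
\end{theo}

This extends and corrects \cite[Theorem 7]{FR2}, which for instance does not allow for the factor $e^{\sqrt n}$ in the coefficients of $\exp(z+z^2/2)$. As there, and as in Wright's work \cite{Wr}, we use the saddle point method. The way we combine it with the Stokes phenomenon is in the spirit of stationary phase for the Laplace transform (see \cite{Ma}), but no result of that theory is needed.

\subsection{Local expansions}\label{ss:local}

If $P$ is entire, put $f(w)=P(1/w)$. Otherwise $P$ has finitely many singularities on its circle of convergence, all algebraic. We fix one of them, $\rho$, and put $f(w)=P(\rho e^{-w})$. We regard $w$ as a point near $0$ on the Riemann surface of the logarithm, and use formal series $\sum w^sR_s(\log w)$.

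Continue the functions that define $P$ along a path in the disc of convergence. We obtain $f$ as a finite sum of products
\begin{equation}\label{eq:prod}
\varphi(w)\prod_iE_i(B_i(w)),
\end{equation}
where the $B_i$ are convergent Puiseux series over $\Qb$, unbounded at $0$. The factor $\varphi$ collects the $G$-functions and the factors $E(B)$ with $B$ bounded. It is a convergent series, possibly with logarithms, with coefficients in $\VV$.

Let $\cM$ be the additive group generated, as \eqref{eq:prod} runs through these products, by the expressions
\begin{equation}\label{eq:gen}
\varphi\prod_ie^{\alpha_iB_i}\,\hat v_i(B_i),\qquad\hat v_i\in\cM_{\alpha_i}(E_i).
\end{equation}
We write \eqref{eq:gen} as $e^q\hat u$, where the {\em exponent} $q$ is the polar part of $\sum\alpha_iB_i$. Then $\hat u$ is a formal series with coefficients in $\VV$. Thus $\cM=\bigoplus e^q\cM_q$, with finitely many exponents.

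If $q\ne0$ has dominant term $aw^{-\nu}$, put $\deg q=\nu$ and $\ell_q(\theta)=ae^{-i\nu\theta}$; we let $\deg0=0$. We call $q$ {\em positive} or {\em negative} at $\theta$ if $\Re\ell_q(\theta)$ is $>0$ or $<0$. We write $q'\prec_\theta q$ if $q'\ne q$ and $\ell_{q-q'}(\theta)$ is a positive real number. This is a strict partial order, compatible with addition.

Let $v=w^{1/d}$, where $d$ is a common denominator of all the powers of $w$ involved. Substitution of $B_i$ turns a $1$-summable power series in $1/x$ into a $k_i$-summable power series in $v$, where $k_i$ is the order of the pole of $B_i$, and it commutes with summation. This is immediate from the definition by Gevrey asymptotics. By the theory of multisummation \cite{MR,Ba}, the $k$-summations in a given direction, for the various $k$, extend to a single morphism of algebras. This morphism is the identity on convergent series, and commutes with rotations of the variable.

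Hence, for $\theta$ outside a discrete set of {\em singular} directions, there is a well-defined additive summation map $S_\theta$ on $\cM$. We count the multiples of $\pi/2$ as singular, and put $S_\theta=S_{\theta+0}$ for singular $\theta$. The following properties hold.

\begin{enumerate}
\item[(S1)] $S_\theta$ is constant between consecutive singular directions. The function $e^{-q}S_\theta(e^q\hat u)$ has the asymptotic expansion $\hat u$, uniformly for $\arg w$ in a neighbourhood of the closure of this interval.
\item[(S2)] For $\hat u\in\cM_q$ we have $S_{\theta\pm0}(e^q\hat u)=S_{\theta\mp0}\big(e^q\hat u+\sum_{q'\prec_\theta q}e^{q'}\hat u_{q'}\big)$ with $\hat u_{q'}\in\cM_{q'}$.
\item[(S3)] We have $f=S_\theta\big(\sum_qe^q\hat f_q^{\,\theta}\big)$ for unique $\hat f^{\,\theta}_q\in\cM_q$.
\end{enumerate}
For (S2), apply Lemma \ref{lem:stokes} to each factor of \eqref{eq:gen}. Uniqueness in (S3) holds because on a generic ray, one of the exponentials dominates all the others. We say that $q$ is {\em present} at $\theta$ if $\hat f_q^{\,\theta}\ne0$.

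If $P$ is entire, put $J=\R$ and $\chi_q(\theta)=\Re\ell_q(\theta)$. In this case $f$ is single-valued, so by uniqueness the expansions at $\theta$ and $\theta+2\pi$ correspond to each other under $w\mapsto e^{2i\pi}w$. If $P$ is not entire, put
$$J=(-\pi/2,\pi/2),\qquad\chi_q(\theta)=|\cos\theta|^{\deg q}\,\Re\ell_q(\theta).$$
Let $\tau$ be the largest degree of an exponent which is present and positive at some $\theta\in J$; put $\tau=0$ if there is none. If $\tau>0$, let $\sigma>0$ be the supremum of $\chi_q(\theta)$ over all $\theta\in J$ and all $q$ of degree $\tau$ present at $\theta$.

\begin{lem}\label{lem:max}
Let $\theta_0\in\overline J$, and let $q$ be present on at least one side of $\theta_0$.
\begin{enumerate}
\item[$(i)$] If $\deg q>\tau$, then $q$ is negative at every $\theta\in J$ close to $\theta_0$.
\item[$(ii)$] If $\deg q=\tau>0$ and $\chi_q(\theta_0)=\sigma$, then $\theta_0\in J$ and $\chi_q'(\theta_0)=0$. Moreover an exponent with the same dominant term as $q$ is present on each side of $\theta_0$.
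\end{enumerate}
If $\tau=0$, the series $\hat f_0^{\,\theta}$ is independent of $\theta$ in a neighbourhood of $\overline J$.
\end{lem}

\begin{proof}
By (S2) and (S3), on each side of $\theta_0$ some $q'\succeq_{\theta_0}q$ is present. Suppose that $\Re\ell_q(\theta_0)\ge0$. Comparing $\deg(q'-q)$ with $\deg q$, we see that one of the following holds:
\begin{itemize}
\item $q'$ has the same dominant term as $q$;
\item $\deg q'=\deg q$ and $\Re\ell_{q'}(\theta_0)>\Re\ell_q(\theta_0)$;
\item $\deg q'>\deg q$ and $q'$ is positive at $\theta_0$.
\end{itemize}
If $(i)$ fails, $q$ is positive on a small interval of $J$ ending at $\theta_0$. On that side $q'$ is present, positive and of degree $>\tau$, which is impossible.

In $(ii)$, we have $\theta_0\in J$ because $\sigma>0$. The definitions of $\sigma$ and $\tau$ exclude the last two cases. Hence $\chi_q\le\sigma$ on both sides of $\theta_0$, and $\chi_q'(\theta_0)=0$.

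Finally, if $\hat f_0^{\,\theta}$ changes at $\theta_0$, then on each side some $q'\succ_{\theta_0}0$ is present. This forces $\tau>0$.
\end{proof}

\subsection{The contribution of a saddle point}

Let $q$ have dominant term $aw^{-\nu}$. Put $\Lambda(w)=\log w$ and $r_n=n^{-1/\nu}$ if $P$ is entire. Put $\Lambda(w)=w$ and $r_n=n^{-1/(1+\nu)}$ otherwise. We call $(q,\theta)$ a {\em saddle} if
$$\Phi(y)=ay^{-\nu}+\Lambda(y)$$
has a critical point $y_0$ of argument $\theta$. This means $\ell_q(\theta)>0$ in the first case, and $e^{-i\theta}\ell_q(\theta)>0$ in the second. In the second case $\Phi(y_0)=(1+1/\nu)y_0$ and $|y_0|=(\nu|a|)^{1/(1+\nu)}$.

Still in the second case, consider a maximal interval on which $\Re\ell_q(\theta)$ and $\cos\theta$ are both positive, or both negative. On it we have $(\log|\chi_q|)'=\nu(\tan\arg\ell_q-\tan\theta)$, whose derivative is negative. Therefore:
\begin{equation}\label{eq:concave}
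\begin{minipage}{0.85\textwidth}\em
such an interval contains exactly one saddle direction of $q$; it is the only critical point of $|\chi_q|$ there, and a non-degenerate maximum.
\end{minipage}
\end{equation}

A path $w=r_ny$ is {\em adapted} to the saddle if $y$ describes a fixed compact path on which $\Re\Phi$ is maximal only at the interior point $y_0$, the maximum being non-degenerate. In the second case we also allow the path to be continued radially, either to $0$ in a direction where $q$ is negative, or to a fixed small circle $|w|=\delta$ in a direction of negative cosine. We then require $\Re\Phi$ to decrease along these continuations.

\begin{lem}\label{lem:saddle}
Let $u$ be holomorphic, with $u(w)\sim cw^s(\log w)^k$ and $c\ne0$, in a sector containing an adapted path. Along this path,
$$\frac1{2i\pi}\int e^{q(w)+n\Lambda(w)}u(w)\dd w\sim c\,\frac{\kappa e^\beta}{\sqrt\pi}\,m(n),$$
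where $\kappa\in\Qb^*$, $\beta\in\Qb$ and the non-tame monomial $m$ do not depend on $c$. Distinct saddles with directions in a half-open interval of length $2\pi$ give distinct monomials.
\end{lem}

\begin{proof}
With $w=r_ny$ the phase becomes $r_n^{-\nu}\Phi_n(y)$, plus $n\log r_n$ in the first case. Here $\Phi_n-\Phi$ is a polynomial in $r_n^{1/d}$ and $y^{-1/d}$ over $\Qb$, divisible by $r_n^{1/d}$. The point $y_0$ is algebraic and $\Phi''(y_0)\ne0$. So $\Phi_n$ has a critical point $y_n\to y_0$, and both $y_n$ and $\Phi_n(y_n)-\Phi(y_0)$ are convergent power series in $r_n^{1/d}$ over $\Qb$.

Outside a fixed neighbourhood of $y_0$ the path contributes an exponentially smaller amount. On the radial parts this uses $\Re q\le-c'|w|^{-\nu}$ with $c'>0$, respectively $q=O(|w|^{-\nu})$. Near $y_0$ we move the path through $y_n$, and Laplace's method gives the equivalent
$$\pm\frac{r_n^{1+\nu/2}}{\sqrt{2\pi\Phi''(y_0)}}\;c\,(r_ny_0)^s(\log r_n)^k\,e^{V(n)},$$
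where $V(n)$ is the critical value of the phase. This has the stated form, $\beta$ being the constant term in the expansion of $V(n)$.

The dominant factors of $m$ are $n^{-n/\nu}(e^{1/\nu}y_0)^n$, respectively $\exp((1+1/\nu)y_0n^{\nu/(1+\nu)})$. They determine $\nu$ and $y_0$, hence $\theta$ and $a$. Suppose that $q_1-q_0\sim bw^{-\nu'}$ with $b\ne0$ and $0<\nu'<\nu$. The derivative in $t$ of the critical value attached to $q_0+t(q_1-q_0)$ is the value of $q_1-q_0$ at the critical point. So $V_1(n)-V_0(n)\sim b(r_ny_0)^{-\nu'}$, and the monomials differ.
\end{proof}

In what follows, a {\em saddle term} is an integral of this kind in which $u$ has a non-zero expansion $\hat u$, so that $c$ is the leading coefficient of $\hat u$. A non-empty sum of terms equivalent to non-zero multiples of distinct monomials has a principal part: keep the terms of largest order.

\subsection{$P$ is entire}\label{ss:entire}

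If $\tau=0$, Lemma \ref{lem:max}$(i)$ shows that $P$ has polynomial growth, which is excluded. So $\tau>0$. We integrate
$$P_n=\frac1{2i\pi}\oint f(w)\,w^{n-1}\dd w$$
over the circle $|w|=\varrho_n:=(\tau\sigma/n)^{1/\tau}$. On a small arc around a direction $\theta_0$, decompose $f$ by (S3) at $\theta_0$. By Lemma \ref{lem:max}$(i)$, each term is $O(\exp(\sigma'\varrho_n^{-\tau}))$ for some $\sigma'<\sigma$, unless $\deg q=\tau$ and $\chi_q(\theta_0)=\sigma$.

By Lemma \ref{lem:max}$(ii)$ such exceptional pairs $(q,\theta_0)$ exist, and they are saddles. There are finitely many of them in one turn, and the arc is adapted to them. Each contributes a term of modulus $\varrho_n^n\exp((\sigma+o(1))\varrho_n^{-\tau})$. Hence, up to a negligible error, $P_n$ is a non-empty sum of saddle terms with $\hat u=w^{-1}\hat f_q^{\,\theta_0}$. In particular it has a principal part.

\subsection{$P$ is not entire}\label{ss:nonentire}

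Let $\theta_1=\pi/2+\eps$, with $\eps>0$ and then $\delta>0$ sufficiently small. In this subsection, ``exponentially small'' means $O(e^{-\delta'n})$ for some $\delta'>0$. If $R$ is the radius of convergence, Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
P_n=\sum_\rho\rho^{-n}I_\rho(n)+O(R^{-n}e^{-\delta'n}),\qquad
I_\rho(n)=\frac1{2i\pi}\int_{\delta e^{-i\theta_1}}^{\delta e^{i\theta_1}}f(w)e^{nw}\dd w,
\end{equation}
where the path passes to the right of $0$. We shall prove that each $I=I_\rho$ is either exponentially small, or has a principal part whose monomials have $\lambda=0$ and $\mu=1$. The $I_\rho$ cannot all be exponentially small, by the definition of $R$. So $(P_n)$ has a principal part, which is the sum of those of some of the $\rho^{-n}I_\rho$.

\subsubsection{The ends of the contour}

On the sectors $|\arg w\mp\pi/2|\le\eps$ we decompose $f$ by (S3) at $\pm\theta_1$, and choose a separate path for each term. For $q$ present at $\pm\theta_1$ with $\deg q>\tau$, put
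$$K_q^\pm=\frac1{2i\pi}\int_0^{\delta e^{\pm i\theta_1}}S_{\pm\theta_1}\big(e^q\hat f_q^{\,\pm\theta_1}\big)\,e^{nw}\dd w .$$
The path leaves $0$ in the direction $\pm(\pi/2-\eps)$, where $q$ is negative by Lemma \ref{lem:max}$(i)$. There are two possibilities.

If $q$ is negative at $\pm\pi/2$, the path can be taken straight, and $K_q^\pm=O(n^{-N})$ for all $N$.

Otherwise $\ell_q(\pm\pi/2)=\pm i|a|$, so that $(q,\pm\pi/2)$ is a saddle. On the spiral $y=y_0e^{-(1\pm i)\eta}$, $|\eta|\le\eps$, we have
$$\Re\Phi(y)=|y_0|\Big(e^{-\eta}\sin\eta-\frac{e^{\nu\eta}\sin\nu\eta}\nu\Big)=-|y_0|(1+\nu)\eta^2+O(\eta^3).$$
This spiral, continued radially at both ends, is an adapted path. So $K_q^\pm$ is a saddle term, which we call a {\em boundary term}.

\subsubsection{The case $\tau>0$}

For $|\arg w|\le\pi/2-\eps$ we integrate on the line $\Re w=\varrho_n:=(\tau\sigma/n)^{1/(1+\tau)}$. On it, $\Re q=(\chi_q(\arg w)+o(1))\varrho_n^{-\tau}$ whenever $\deg q=\tau$. We take $\eps$ so small that $|a|\sin^\tau\eps<\sigma/2$ for all these exponents.

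The argument of \S\ref{ss:entire} applies, thanks to \eqref{eq:concave}. Note that at a saddle with $\chi_q(\theta_0)=\sigma$ we have $|a|\cos^{1+\tau}\theta_0=\sigma$, so $r_ny_0$ does lie on the line. We obtain a non-empty sum of saddle terms with $\hat u\in\cM_q$, each of modulus $\exp(n\varrho_n+(\sigma+o(1))\varrho_n^{-\tau})$, and an error $O(\exp(n\varrho_n+\sigma'\varrho_n^{-\tau}))$ with $\sigma/2<\sigma'<\sigma$.

From the ends of this segment, the terms with $\deg q\le\tau$ are integrated along the circle $|w|=\varrho_n/\sin\eps$ up to the direction $\pm\theta_1$, and then radially outwards. There $\Re w\le\varrho_n$ and $|q|\le\frac\sigma2\varrho_n^{-\tau}$, so these integrals fall into the error. The terms with $\deg q>\tau$ are integrated radially to $0$, which also falls into the error, and then they give $\pm K_q^\pm$. Thus $I$ is a non-empty sum of saddle terms, up to a negligible error.

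\subsubsection{The case $\tau=0$ and $\hat f_0\notin\C[[w]]$}\label{ss:tame}

Here $\hat f_0=\hat f_0^{\,\theta}$ for $|\theta|\le\theta_1$, by Lemma \ref{lem:max}. It is the asymptotic expansion of $f$ for $|\arg w|\le\pi/2-\eps$. We use the arc $|w|=1/n$ and the rays of arguments $\pm\theta_1$. In the two end sectors, the terms with $q\ne0$ are again integrated through $0$; they give the boundary terms and $O(n^{-N})$.

What remains has the expansion $\hat f_0$ along the whole contour. It can be integrated term by term by Hankel's formula: $w^s(\log w)^k$ gives $\partial_s^k\big(n^{-s-1}/\Gamma(-s)\big)$, and a remainder $O(|w|^{s'})$ gives $O(n^{-s'-1})$. The terms $w^s$ with $s\in\N$ give zero. Among the other terms of $\hat f_0$, let $cw^s(\log w)^k$ be the one with least $s$, and then largest $k$. The contribution is equivalent to $c$ times a non-zero rational multiple of a tame monomial. Hence $I$ has a principal part.

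\subsubsection{The case $\tau=0$ and $\hat f_0\in\C[[w]]$}\label{ss:flat}

This is the delicate case, because the relevant saddles may lie in the half-plane $\Re w<0$. Write
$$[\hat g,\theta]=\frac1{2i\pi}\int_0^{\delta e^{i\theta}}(S_\theta\hat g)(w)\,e^{nw}\dd w$$
for integrals along rays. Since $f$ is bounded for $|\arg w|\le\pi/2-\eps$, we can shrink the contour to $0$ and obtain
\begin{equation}\label{eq:flat}
I=\sum_qK_q^+-\sum_qK_q^-+[\hat f_0,\theta_1]-[\hat f_0,-\theta_1].
\end{equation}
We identify the direction $-\theta_1$ with $2\pi-\theta_1$ by the substitution $w\mapsto e^{-2i\pi}w$. It fixes $\hat f_0$, and turns $\cM$ into a group $\cM'$ for which (S1) and (S2) also hold.

A {\em state} is an integral $[e^q\hat u,\theta]$ with $\pi/2<\theta<3\pi/2$ and $q$ negative at $\theta$. States will be labelled {\em upper}, with $\hat u\in\cM_q$, or {\em lower}, with $\hat u\in\cM'_q$. We work modulo exponentially small terms. A ray in $\Re w<0$ can then be turned across any sector in which the function is bounded.

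Turn the ray of $[\hat f_0,\theta_1]$ up to $\pi$, using (S2) in $\cM$. Turn that of $[\hat f_0,2\pi-\theta_1]$ down to $\pi$, using (S2) in $\cM'$. The two resulting integrals $[\hat f_0,\pi]$ cancel. So $I$ is the sum of the boundary terms and of finitely many {\em initial} states, of two kinds:
\begin{enumerate}
\item[(a)] the remaining $K_q^+$, which are upper with $\theta=\theta_1$, and the remaining $-K_q^-$, which are lower with $\theta=2\pi-\theta_1$;
\item[(b)] states with $\ell_q(\theta)$ real and negative, which are upper if $\theta\le\pi$ and lower if $\theta>\pi$.
\end{enumerate}

By \eqref{eq:concave}, each state has a well-defined saddle direction. We turn its ray towards that direction, stopping at each singular direction on the way; call this a {\em move}. When a singular direction $\theta$ is crossed, (S2) creates new states at $\theta$ with exponents $q'\prec_\theta q$; call this a {\em jump}. The new states inherit the label, and are treated in the same way.

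This process terminates. Indeed, order the pairs $(\deg q,|\chi_q(\theta)|)$ lexicographically. A move increases this pair strictly, by \eqref{eq:concave}. A jump does not decrease it, keeps $\theta$, and decreases $q$ for the order $\prec_\theta$. As only finitely many $(q,\theta)$ are involved, the chains of descendants have bounded length.

At the end, add up the states which have arrived at the same saddle. We obtain $[e^q\hat u,\theta]$ with $\hat u\in\cM_q+\cM'_q$. If $\hat u=0$, this integral is zero. Otherwise it is a saddle term: the ray is adapted, because $\Re\Phi=(|a||y|^{-\nu}+|y|)\cos\theta$ on it. Thus $I$ is a possibly empty sum of saddle terms, attached to distinct saddles with directions in $[-\pi/2,3\pi/2)$, plus an exponentially small error. This proves the assertion made after \eqref{eq:cauchy}.

\subsubsection{Upper and lower states do not mix}

For assertions $(i)$ and $(ii)$ of Theorem \ref{th:asy} we must exclude sums of an element of $\cM_q$ and an element of $\cM'_q$.

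\begin{lem}\label{lem:mix}
In the setting of \S\ref{ss:flat}, assume that $P$ has the form \eqref{eq:ext}. Then a saddle which contributes to the principal part of $I$ does not receive both upper and lower states.
\end{lem}

\begin{proof}
All exponents of $\cM$ are multiples of the polar part of $B$. So the non-zero ones, and their non-zero differences, have the same degree $\nu$; likewise for $\cM'$. For a state, write $\theta=\pi+\omega$ and $Z=-\ell_q(\theta)=|a|e^{i\psi}$ with $|\omega|,|\psi|<\pi/2$. Its saddle direction is $\pi+\omega^*$, and we define its {\em depth} $D$, by
$$\omega^*=\frac{\psi+\nu\omega}{1+\nu},\qquad
D=|a|^{1/(1+\nu)}\cos\omega^*=\Re\big(Z^{1/(1+\nu)}e^{i\nu\omega/(1+\nu)}\big).$$
A saddle term of depth $D$ has modulus $\exp(-(C_\nu D+o(1))n^{\nu/(1+\nu)})$ with $C_\nu>0$. A boundary term satisfies this with $D=0$, and so dominates all states. We may therefore assume that there is no boundary term. Then no exponent is both present and positive at any $\theta\in[-\theta_1,\theta_1]$.

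A move changes neither $\omega^*$ nor $D$. A jump adds a positive number to $Z$, so it brings $\psi$ towards $0$ without changing its sign. If $\nu\le1$ it also increases $D$ strictly, because
$$\frac{\partial D}{\partial\Re Z}=\frac{|Z|^{-\nu/(1+\nu)}}{1+\nu}\cos\frac{\nu(\omega-\psi)}{1+\nu}>0 .$$

Call a state {\em good} if it is upper with $\omega,\omega^*\le0$, or lower with $\omega,\omega^*>0$; otherwise call it {\em bad}. Descendants of good states are good, and good states with different labels end at different saddles. The initial states (b) are good, since $\psi=0$ for them. So we may assume that some initial state (a) is bad. Choose one with least depth $D_0$. We treat the case where it is upper, using only that $\omega^*\ge0$; the lower case is symmetric. As $\omega<0$, we have $\psi>0$.

Let $\theta$ decrease from $\theta_1$ to $-\theta_1$, and follow the exponent of this state in the expansions (S3) of $f$. Whenever it ceases to be present, replace it with a present exponent which is greater for $\prec_\theta$; one exists by (S2). The number $Z=-\ell_q(\theta)$ turns counterclockwise at speed $\nu$, and each replacement subtracts a positive number from it. We always have $\Re Z\ge0$, so $Z$ stays in the quadrant $\Re Z\ge0$, $\Im Z>0$. Consequently a replacement decreases $|Z|$ and increases $\arg Z$. At $-\theta_1$ we reach a lower initial state (a) with
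$$|a_1|\le|a|,\qquad\psi+2\nu\theta_1\le\psi_1<\pi/2 .$$
In particular $\nu<1/2$, so jumps increase the depth. This lower state has $\omega_1^*>\omega^*\ge0$, hence depth less than $D_0$.

Call a state {\em steep} if $\psi+\nu\omega>\nu\pi/2$. The lower state just found is steep. A steep state has $\psi>0$, so all its ancestors are steep. Choose a steep initial state of least depth $D_1$; then $D_1<D_0$. States (b) are not steep, and steep upper states are bad. So every steep initial state of depth $D_1$ is lower and of kind (a), and is determined by its exponent.

No other state reaches the saddle of the chosen one. Indeed it would come from a steep initial state, and any jump on the way would make its depth exceed $D_1$. Hence this saddle gives a non-zero term, of depth less than $D_0$. All descendants of bad initial states have depth at least $D_0$. Therefore the saddles in the principal part receive good states only.
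\end{proof}

\subsection{End of the proof of Theorem \ref{th:asy}}

In all cases $c_j$ is a coefficient of a series in $\cM_q+\cM_q'$, multiplied by a rational number or by $\kappa e^\beta/\sqrt\pi$. Since $1/\sqrt\pi\in\GG_{1/2}$ and $2i\pi\in\GG$, we get $c_j\in\VV$.

Assume that $P$ has the form \eqref{eq:ext}. If $B$ is bounded at the point considered, then $f$ is a convergent series with coefficients in $\LL$, and even in $\EE$ for the form \eqref{eq:simple}. Only a tame monomial arises, and we are done.

Now let $B$ be unbounded, with constant term $b_0$. If $q$ is the polar part of $\alpha B$, the elements of $\cM_q$ have coefficients in $e^{\alpha b_0}\bS$. For the form \eqref{eq:simple} they are series $Ae^{\alpha B-q}\,\hat v(B)$ with $\hat v\in\cH$. Any $\hat v\in\cH$ can be written as
$$\hat v=\sum_tx^{-t}R_t(\log x+\gamma),\qquad R_t\in\GG_t[X].$$
So in this case the leading coefficients lie in $e^{\alpha b_0}\TT_1$. The same statements hold for $\cM'$, since the change of determination multiplies leading coefficients by roots of unity. With Lemmas \ref{lem:saddle} and \ref{lem:mix}, this proves $(i)$ and $(ii)$ for non-tame monomials. Taking $\alpha=0$ gives $(ii)$ for tame ones.

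There remains the term $cw^s(\log w)^k$ of \S\ref{ss:tame}, where $\hat f_0=A\,\hat v(B)$. Let $t$ be minimal with $\deg R_t\ge1$, if there is such a $t$. The first logarithms in $\hat f_0$ come from this $R_t$, at the valuation of $AB^{-t}$.

If $k\ge1$, this valuation is $s$, and $c$ is an algebraic multiple of the leading coefficient of $R_t$. Then $c\in\TT_1\subset\TT$. If $k=0$, no logarithm occurs up to the order $w^s$ included. Truncating $\hat v$ we obtain a relation \eqref{eq:T} with $\xi=c$, so that $c\in\TT$ again. \qed

\section{Application to $E$-approximations}\label{sec:app}

In this section $w=1-z$, and limits as $z\to1$ are taken in the sector $|\arg w|\le3\pi/4$. We use the transfer theorem \cite[\S VI.3]{FS}: if $P$ is holomorphic on $\C\setminus[1,\infty)$ and $P=h(w)+\xi w^s+o(|w|^s)$, with $h$ a polynomial and $s\notin\N$, then
\begin{equation}\label{eq:transfer}
P_n=(\xi+o(1))\,\frac{n^{-s-1}}{\Gamma(-s)} .
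\end{equation}

\subsection{An example}\label{ss:ex}

The $E$-function $E(x)=1+\sum_{n\ge0}\frac{(-x)^n}{n!\,(n+1/2)}$ has the expansion $1+\sqrt\pi\,x^{-1/2}$ for $|\arg x|<\pi/2$. Hence
$$P(z)=(1+w^{1/4})\,E(w^{-1/2}-1)=1+(1+\sqrt\pi)\,w^{1/4}+O(w^{1/2}).$$
With $Q(z)=w^{1/4}$ we obtain rational numbers $P_n,Q_n$ such that $P_n/Q_n\to1+\sqrt\pi$. Two terms of the expansion of $E$ contribute to the first singular term of $P$. The argument in \cite[\S5.2.3]{FR2} keeps only the first one, and would give the limit $1$.

It is expected that $\sqrt\pi\notin K=\Frac\GG$, and that no transcendental element of $\Frac\EE$ is algebraic over $K$. If so, $1+\sqrt\pi$ is not in the second set of \eqref{eq:old}. Indeed, otherwise $1+\sqrt\pi\in\eta\,\Gamma(t)K$ with $\eta\in\Frac\EE$. Then $\eta$ is algebraic over $K$, hence over $\Q$, and $(1+\sqrt\pi)^d\in K$ for some $d\ge1$. Conjugating over $K$ gives $(1+\sqrt\pi)^d=(1-\sqrt\pi)^d$, which is absurd.

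\subsection{The upper bounds in Theorems \ref{th:approx} and \ref{th:ext}}

Let $P,Q\in\cR$ and $P_n/Q_n\to\xi\ne0$. Neither series is a polynomial. Since $P_n=\xi Q_n+o(|Q_n|)$, uniqueness shows that the principal part of $(P_n)$ is $\xi$ times that of $(Q_n)$. So $\xi=c/c'$, where $c$ and $c'$ are the coefficients of one and the same monomial. According as this monomial is tame or not, Theorem \ref{th:asy} gives the stated inclusions, because $\TT_1/\TT_1=\Gamma(\Q)\cdot\Frac\GG$.

\subsection{Construction of $E$-approximations}\label{ss:cons}

Let $\xi\in\TT$, with a relation \eqref{eq:T} in which $b\sim w^{-\nu}$ and all $t$ lie in $\frac1d\Z$. If $m\equiv1\bmod d$ then $\GG_{mt}=\GG_t$, so we may replace $U(x)$ and $b$ with $U(x^m)$ and a truncation of $b^{1/m}$. Thus we may assume $\nu\le1/4$.

Proposition \ref{prop:BR} gives an $E$-function $E$ with expansion $U$. Put $A(z)=a(w)$ and $B(z)=b(w)-b(1)w^N$ with $N$ large, so that $B(0)=0$. Then $A\,E(B)$ has the form \eqref{eq:simple} and satisfies \eqref{eq:transfer}.

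If $\xi=F(1)$ for an $E$-function $F$, then $w^sF(z)$ satisfies \eqref{eq:transfer} for any $s\in\Q\setminus\N$. This gives approximations to all elements of $\EE/\EE$, $\EE/\TT$ and $\TT/\EE$. For two elements of $\TT_3$, use Lemma \ref{lem:three} with the same $p$, and multiply one relation by a power $w^j$, $j\in\N$, so that both have the same $s$. This gives all of $\TT_3/\TT_3$, which is $\TT/\TT$ by Theorem \ref{th:three}.

\medskip

To produce exponential factors, fix $\beta\in\Qb$ and put $B(z)=w^{-1/4}+\beta-(1+\beta)w$. Let $c\in\GG_t$ and $k\in\N$. Choose $E$-functions $E_j$ with expansions $cx^{-t}(\log x+\gamma)^j$. As $z\to1$,
$$w^{-t/4}\sum_{j=0}^k\binom kj\Big(\frac{\log w}4\Big)^{k-j}E_j(B)
=c\,(w^{1/4}B)^{-t}\big(\gamma+\log(w^{1/4}B)\big)^k+o(1)\longrightarrow c\gamma^k .$$
Adding such functions, we see that any $\xi\in\bS$ is the limit at $1$ of a function $\Pi$ of the form \eqref{eq:ext} with this $B$, holomorphic on $\C\setminus[1,\infty)$. If $\xi\in\TT_1$, we can take $\Pi$ of the form \eqref{eq:simple}.

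The function $P=e^B\Pi$ has the same form as $\Pi$. It satisfies $P(e^{-u})=(\xi e^\beta+o(1))\exp(u^{-1/4})$ as $u\to0$ with $|\arg u|\le2\pi/3$. In Cauchy's formula for $P_n$, use the arc $|u|=(4n)^{-4/5}$, $|\arg u|\le2\pi/3$, continued radially outwards. This path is adapted to the saddle $(u^{-1/4},0)$. By Lemma \ref{lem:saddle}, for $\xi\ne0$ we have $P_n\sim\xi e^\beta X_n$, where $X_n\neq0$ depends neither on $\xi$ nor on $\beta$.

Taking quotients, we obtain $E$-approximations to all elements of $\exp(\Qb)\cdot\TT_1/\TT_1$. This completes the proof of Theorem \ref{th:approx}. \qed

\subsection{Extended $E$-approximations and the field $\Frac\VV$}

The last construction also gives extended $E$-approximations to all elements of $\exp(\Qb)\cdot\Frac\bS$. To finish the proof of Theorem \ref{th:ext}$(i)$, it suffices to find for each $\xi\in\LL\cup\bS$ a series \eqref{eq:ext} whose coefficients tend to $\xi$. For $\xi\in\bS$, take $\Pi(z)/(1-z)$.

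The logarithms of algebraic numbers form a $\Q$-vector space. By polarization, any $\xi\in\LL$ is therefore a finite sum $\sum F_i(1)\,l_i^{k_i}$, where the $F_i$ are $E$-functions and the $l_i$ are such logarithms. After rescaling we may assume that $l_i=\log(1-a_i)$ is a principal value, with $a_i\in\Qb$ and $|a_i|<1$. Then take
$$\frac1{1-z}\sum_iF_i(z)\big(\log(1-a_iz)\big)^{k_i}.$$

For $(ii)$, consider the functions in the ring generated by the series \eqref{eq:simple} which are holomorphic on $\C\setminus[1,\infty)$ and have a limit at $1$. Their limits form a ring, which contains $\EE$, and also $\TT_1$ by \S\ref{ss:cons}. It contains $\gamma$ too: if $E$ has the expansion $\log x+\gamma$, then
$$2E(w^{-1/8}-1)-E(w^{-1/4}-1)\longrightarrow\gamma .$$
So this ring contains $\VV$. After division by $1-z$, \eqref{eq:transfer} shows that every element of $\VV$ is the limit of a sequence of coefficients, and quotients give all of $\Frac\VV$. \qed

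\def\refname{Bibliography}
\end{document}
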